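\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{Weight one syzygies and interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ein, Lazarsfeld and Yang that a
$p$-jet very ample line bundle has no $p$-th syzygies of weight one in a
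sufficiently positive embedding. The proof shows directly that every
Koszul cycle is a boundary, and it does not require the variety to be smooth.
\end{abstract}

\maketitle

\section*{Introduction}

Building on Voisin's approach to syzygies \cite{Voisin}, Ein and Lazarsfeld
\cite{EL2} deduced the gonality conjecture from a vanishing theorem for weight
one syzygies on curves. Together with Yang \cite{ELY}, they then extended that
theorem to smooth varieties of every dimension. In this note we show that their
result comes down to an elementary interpolation lemma.

To fix notation, let $X$ be a complex projective variety, possibly singular,
and let $A$, $P$ and $B$ be line bundles on $X$ with $A$ ample. Put
\[ L \, = \, L_d \, = \, dA + P \quad\text{and}\quad V \, = \, H^0(X,L), \]
with $d$ so large that $L$ is very ample. Given $p \ge 0$, the group
$K_{p,1}(X,B;L)$ is the space of generators of degree $p+1$ of the $p$-th term
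in the minimal free resolution of $\bigoplus_m H^0(X,B+mL)$ over
$\operatorname{Sym} V$. Equivalently \cite{Green1}, it is the homology of the
Koszul complex
\[
H^0(B)\otimes \Lambda^{p+1}V \overset{\delta}{\lra}
H^0(B+L)\otimes \Lambda^{p}V \overset{\delta}{\lra}
H^0(B+2L)\otimes \Lambda^{p-1}V,
\]
where
\[
\delta(b\otimes v_0\wedge\dots\wedge v_k) \ = \ \sum_{i=0}^k (-1)^i\,
bv_i\otimes v_0\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_k .
\]
One calls $B$ \textit{$p$-jet very ample} if the restriction
\[ H^0(X,B)\lra H^0\big(X,\,B\otimes\OO_X/\frakm_0\cdots\frakm_p\big) \]
is onto whenever $\frakm_0,\dots,\frakm_p$ are the ideals of $p+1$ points of
$X$, repetitions being allowed.

For smooth $X$, the following statement is the main theorem of \cite{ELY}.

\begin{theoremalpha}\label{A}
Let $B$ be $p$-jet very ample. Then $K_{p,1}(X,B;L_d)=0$ for all $d\gg0$.
\end{theoremalpha}

We also give a quick proof of the partial converse. This is due to
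\cite[Theorem B]{ELY} when $X$ is smooth and $\xi$ is reduced, and to Agostini
\cite[Theorem A]{Agostini} in general.

\begin{theoremalpha}\label{B}
Let $\xi\subseteq X$ be a finite subscheme of length $p+1$ for which
$H^0(X,B)\to H^0(\xi,B|_\xi)$ is not onto. Then $K_{p,1}(X,B;L_d)\neq0$ for
all $d\gg0$.
\end{theoremalpha}

\noindent
On a smooth surface, the absence of such subschemes already implies the
vanishing. This was shown by Agostini \cite{Agostini} for $p\le3$ and by Choi,
Lacini, Park and Sheridan \cite[Theorem H]{CLPS} for all $p$, using the geometry
of Hilbert schemes. In arbitrary dimension, the only earlier proof of
Theorem~\ref{A} known to us is the original one.

That proof ends by applying Serre vanishing to the kernel of an evaluation map
on $X^{p+1}$, and we keep this idea. (The use of Cartesian powers goes back to
Green \cite{Green2}; see also \cite{Yang}.) What we remove is the machinery that
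precedes it. In \cite{ELY} one introduces a union $Z\subseteq X^{p+2}$ of
diagonals and shows, using smoothness, that its ideal is both the product and
the tensor product of the ideals of its components. From this one derives
Green's vanishing criterion, by way of the kernel bundle $M_L$ and a relative
K\"unneth theorem, and one computes the fibres of a direct image from $Z$
\cite[Lemma 1.2, Proposition 1.1, Lemma 1.5]{ELY}. None of these steps occurs
below. They are replaced by Nakayama's lemma and the fact that
$\prod_i\big(a_i(x)-a_i(x_i)\big)$ vanishes when $x$ is one of the $x_i$.

The idea is already visible when $p=1$. A Koszul cycle is then a section
$f(x_0,x_1)$ of $(B+L)\boxtimes L$ that vanishes on the diagonal. To exhibit it
as a boundary, it is enough to find a section $g(x;x_0,x_1)$ of
$B\boxtimes L\boxtimes L$ with
\[ g(x_0;x_0,x_1)=f(x_0,x_1), \qquad g(x_1;x_0,x_1)=0 . \]
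This is an interpolation problem in $x$, with nodes $x_0$ and $x_1$. On an open
set where $L$ is trivial it has the obvious solution $g=f(x,x_1)$. The
hypothesis on $B$ lets us replace this by a solution that is global in $x$, and
Serre vanishing then gives one that is global in the nodes as well. Section 1
carries this out for all $p$. Section 2 proves Theorem~\ref{B} by writing down
a cycle.

\section{Proof of Theorem \ref{A}}

Let $Y=X^{p+1}$, with projections $\pr_0,\dots,\pr_p$. We use functional
notation for pull-backs, so that for instance $b(x_i)$ means $\pr_i^*b$.
Consider the map of sheaves
\[
e: H^0(X,B)\otimes_\CC\OO_Y\lra\bigoplus_{i=0}^p\pr_i^*B, \qquad
e(b)=\big(b(x_0),\dots,b(x_p)\big),
\]
and denote its image by $\EE$. If $b$ is a section of $B$ defined only on an
open set $U$, the same formula defines a section $e(b)$ of $\bigoplus\pr_i^*B$
over $U^{p+1}$. The interpolation lemma says that this section still lies
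in $\EE$.

\begin{lemma}\label{interpolation}
Assume that $B$ is $p$-jet very ample, and let $U\subseteq X$ be an affine open
set. Then $e(b)\in H^0(U^{p+1},\EE)$ for every $b\in H^0(U,B)$.
\end{lemma}

\begin{proof}
Let $T$ be the coordinate ring of $U^{p+1}$. Inside the finitely generated
$T$-module $H^0(U^{p+1},\bigoplus\pr_i^*B)$, let $E\subseteq F$ be the
submodules generated by the $e(b)$ with $b\in H^0(X,B)$ and with
$b\in H^0(U,B)$ respectively. We must show that $E=F$. Since $T$ is Noetherian,
$F$ is finitely generated. So by Nakayama's lemma it is enough to check that
$F=E+\frakn F$, where $\frakn\subseteq T$ is the maximal ideal of an arbitrary
point $(y_0,\dots,y_p)\in U^{p+1}$.

By hypothesis, every $b\in H^0(U,B)$ differs from a global section of $B$ by a
sum of products $c\,a_0\cdots a_p$, where $c\in H^0(U,B)$ and $a_i$ is a regular
function on $U$ vanishing at $y_i$. It therefore suffices to prove that
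$e(c\,a_0\cdots a_p)\in\frakn F$. Now
\[
\sum_{I\subseteq\{0,\dots,p\}}(-1)^{|I|}\,
\Big(\prod_{i\in I}a_i(x_i)\Big)\cdot e\Big(c\prod_{i\notin I}a_i\Big)\ = \ 0,
\]
because the $j$-th component of the left side is
$c(x_j)\prod_{i=0}^p\big(a_i(x_j)-a_i(x_i)\big)$, in which the factor with
$i=j$ is zero. The term with $I=\emptyset$ is $e(c\,a_0\cdots a_p)$. All the
others lie in $\frakn F$, since $a_i(x_i)\in\frakn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $N=L^{\boxtimes(p+1)}=d\,A^{\boxtimes(p+1)}+P^{\boxtimes(p+1)}$. The bundle
$A^{\boxtimes(p+1)}$ is ample and $\ker e$ does not depend on $d$, so Serre
vanishing gives $H^1(Y,\ker e\otimes N)=0$ for $d\gg0$. Fix such a $d$. Then
$e$ induces a surjection
\begin{equation}\label{onto}
H^0(B)\otimes V^{\otimes(p+1)}\lra H^0(Y,\EE\otimes N)\ \subseteq\
\bigoplus_{i=0}^pH^0(Y,\pr_i^*B\otimes N).
\end{equation}
Identify the $i$-th summand with $H^0(B+L)\otimes V^{\otimes p}$ by writing the
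$i$-th factor first. The $i$-th component of \eqref{onto} becomes
\[
\mu_i(b\otimes v_0\otimes\dots\otimes v_p)\ = \
bv_i\otimes v_0\otimes\dots\otimes\widehat{v_i}\otimes\dots\otimes v_p .
\]
Thus, if a bar denotes the projection from tensor powers of $V$ to exterior
powers, we have
\begin{equation}\label{boundary}
\delta(\ol g)\ = \ \sum_{i=0}^p(-1)^i\,\ol{\mu_i(g)}
\qquad\text{for } g\in H^0(B)\otimes V^{\otimes(p+1)}.
\end{equation}

Now let $z\in H^0(B+L)\otimes\Lambda^pV$ be a cycle. Let
$f\in H^0(Y,\pr_0^*B\otimes N)$ be its skew-symmetric lift, defined by the
linear rule
\[
c\otimes v_1\wedge\dots\wedge v_p\ \longmapsto\
\frac1{p!}\,c(x_0)\det\big(v_i(x_j)\big)_{1\le i,j\le p},
\]
so that $\ol f=z$. If $p\ge1$, expanding the determinant along the column $j=1$
shows that $f(x_1,x_1,x_2,\dots,x_p)$ is $1/p$ times the skew-symmetric lift of
$\delta z=0$. By skew-symmetry in $x_1,\dots,x_p$, it follows that
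\begin{equation}\label{diagonals}
f(x_i,x_1,\dots,x_p)=0\qquad\text{for }1\le i\le p.
\end{equation}

We claim that $(f,0,\dots,0)$ is a section of $\EE\otimes N$. This can be
checked on the open sets $U^{p+1}$, where $U=\{s\ne0\}$ for some $s\in V$. These
cover $Y$, since any $p+1$ points are missed by some hyperplane. The set $U$ is
affine, and $s$ trivializes $L$ on $U$ and hence $N$ on $U^{p+1}$. In this
trivialization we can write
\[ f\ = \ \sum_k b_k(x_0)\,h_k(x_1,\dots,x_p), \]
with $b_k\in H^0(U,B)$ and $h_k$ regular on $U^p$. The $i$-th component of
$\sum_k h_k\,e(b_k)$ is $f(x_i,x_1,\dots,x_p)$, so \eqref{diagonals} gives
\[ (f,0,\dots,0)\ = \ \sum_k h_k\,e(b_k). \]
The claim now follows from Lemma \ref{interpolation}.

Since \eqref{onto} is onto, there exists $g$ with $\mu_0(g)=f$ and $\mu_i(g)=0$
for $i\ge1$. By \eqref{boundary} we have $\delta(\ol g)=\ol f=z$. Hence every
cycle is a boundary.
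\end{proof}

\begin{remark}
The same argument applies to any projective scheme over an algebraically closed
field in which $p!\neq0$, and to any coherent sheaf $B$ satisfying the jet
condition, with $K_{p,1}$ defined by the Koszul complex.
\end{remark}

\begin{remark}
When $X$ is smooth and $B$ is $p$-jet very ample, $\EE$ is the sheaf called
$\EE_B$ in \cite{ELY}, and Lemma \ref{interpolation} corresponds to the
surjectivity of their evaluation map. The inclusion
$\EE\subseteq\bigoplus\pr_i^*B$ is the beginning of a resolution used by Scala
\cite{Scala} and Yang \cite{Yang}. Defining $\EE$ as an image is what allows us
to do without this resolution and without any description of the fibres
of $\EE$.
\end{remark}

\section{A non-vanishing theorem}

Here we prove Theorem \ref{B}. The cycle we use is of a familiar kind: compare
the appendix by Green and Lazarsfeld to \cite{Green1}, and the weight zero
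syzygies in \cite[\S5]{EL1}. As in \cite{Agostini}, its class is detected by
restricting to $\xi$.

\begin{proof}[Proof of Theorem \ref{B}]
Fix a multiple $H$ of $A$ having sections $s_0,\dots,s_p$ that restrict to a
basis of $H^0(\xi,H|_\xi)$. For $d\gg0$, Serre vanishing shows that all sections
of $L-H$ and of $B+L-H$ on $\xi$ lift to $X$. So we can choose $t\in H^0(L-H)$
with no zeros on $\xi$ and then, by the hypothesis on $\xi$, a section
$c\in H^0(B+L-H)$ such that
\begin{equation}\label{choice}
c|_\xi\ \neq\ (bt)|_\xi\qquad\text{for every } b\in H^0(X,B).
\end{equation}
Put $v_i=ts_i\in V$ and
\[
z\ = \ \sum_{i=0}^p(-1)^i\,cs_i\otimes
v_0\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_p .
\]
Since $s_iv_j=s_jv_i$, the terms of $\delta z$ cancel in pairs, and $z$ is a
cycle.

Suppose that $z=\delta w$. The $v_i$ restrict to a basis of $H^0(\xi,L|_\xi)$,
so we can complete them to a basis of $V$ by sections vanishing on $\xi$. Expand
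$w$ in the induced basis of $\Lambda^{p+1}V$, and let $b\in H^0(X,B)$ be the
coefficient of $v_0\wedge\dots\wedge v_p$. Comparing the coefficients of
$v_0\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_p$ in $z$ and $\delta w$,
and restricting to $\xi$, we find that $(c-bt)s_i$ vanishes on $\xi$ for every
$i$. As the $s_i$ generate $H|_\xi$, this contradicts \eqref{choice}. Therefore
$z$ represents a non-zero class in $K_{p,1}(X,B;L)$.
\end{proof}

\end{document}
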